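\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=6.8in,textheight=9.6in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\Fs}{\mathscr{F}^s}
\newcommand{\En}{\mathcal{E}}
\newcommand{\sect}[1]{\stepcounter{section}\par\bigskip\noindent
  \textbf{\Roman{section}. #1}\par\nopagebreak\medskip\noindent\ignorespaces}
\newcommand{\subsect}[1]{\par\bigskip\noindent
  \textbf{#1}\par\nopagebreak\medskip\noindent\ignorespaces}

\begin{document}
\begin{center}
\textbf{\large SPLIT-CORE MINIMIZERS NEED NOT EXIST\\
IN LIMITING LANDAU-DE GENNES THEORY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{ABSTRACT:} The main theorem of Y. Yu's \emph{Disclinations in
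limiting Landau-de Gennes theory} asserts that an energy $E_\mu$ has, in a class
of axially symmetric maps, both a minimizer with a biaxial torus and a minimizer
with a split core. We show that this is false as stated, so the theorem cannot be
proved at full strength. For $0\le\mu\le10^{-4}$, every minimizer has a biaxial
torus and no singularity, hence no split core. The proof compares two explicit
energy bounds and can be checked by hand. The other assertion of the theorem,
convergence to the hedgehog as $\mu\to\infty$, is true, and we give a short proof
of it.

\sect{INTRODUCTION}
In the Landau-de Gennes theory [6], a nematic liquid crystal is described by a
field of traceless symmetric $3\times3$ matrices. Three kinds of defect core have
been proposed for a spherical droplet with radial anchoring: the hedgehog [16],
the ring surrounded by a biaxial torus [15], and the split core [13]. In the
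computations of [13] the split core is only metastable.

Yu [18] studied the low-temperature limit, in which the matrices have unit norm.
He stated that a torus solution and a split-core solution both attain the least
energy in a symmetric class. This statement is quoted in [9] and [17].
Dipasquale, Millot and Pisante showed that rotationally equivariant minimizers
are of torus or split type [8], and that the two types coexist for suitably
deformed boundary data [9]. For radial anchoring they expect minimizers to be
smooth [8].

The work closest to ours is that of Di Fratta, Slastikov and Zarnescu [7]. They
prove, with computer assistance, that the unrestricted minimizers of the
Dirichlet energy (the case $\mu=0$ below), which are smooth, are axially symmetric
and unique up to rotation. Their comparison of minimizers, applied to mirror
images and combined with the persistence of smoothness in [9], should also
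exclude split-core minimizers for small $\mu$. We therefore claim no priority for
that qualitative fact. Our contribution is a short proof by hand, with an
explicit range of $\mu$, which uses no result of [7]--[9] or [18].

\subsect{I.1. AXIALLY SYMMETRIC FORMULATION OF THE LIMITING PROBLEM}
We keep the setting of [18]. Let $B_1$ be the unit ball of $\mathbb R^3$, $B_1^+$
its upper half, and $l_3$ the $z$-axis. Spherical coordinates are
$(r,\varphi,\theta)$, so that $z=r\cos\varphi$, and we put $\rho=r\sin\varphi$.
For $v\in\mathbb R^3$ let
\[
V(v):=4v_1^2+v_3^2,\qquad
P(v):=-v_2v_1^2+\tfrac{\sqrt3}{2}v_1v_3^2+\tfrac13v_2^3+\tfrac12v_2v_3^2,\qquad
W:=1-3P .
\]
For $\mu\ge0$ and a $3$-vector field $u=u(\rho,z)$, the energies are
\[
E[u]:=\int_{B_1}|\nabla u|^2+\frac{V(u)}{\rho^2},\qquad
E_\mu[u]:=E[u]+\sqrt2\,\mu\int_{B_1}W(u).
\]
The first one is the Dirichlet energy of
\[
L[u]:=(u_1\cos2\theta,\ u_1\sin2\theta,\ u_2,\ u_3\cos\theta,\ u_3\sin\theta).
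\]
Substituting $v_3^2=1-v_1^2-v_2^2$ in $P$ gives
\begin{equation}\label{W}
W(v)=\omega(t(v))\quad\text{on }\mathbb S^2,\qquad\text{where}\quad
t(v):=\sqrt3\,v_1+v_2,\quad \omega(t):=\tfrac12(t-1)^2(t+2).
\end{equation}
On $\mathbb S^2$ we have $|t|\le2$ and $0\le W\le2$, and $t\ge-1$ if $v_1\ge0$.

The boundary datum is the hedgehog
\[
U^*:=\Big(\tfrac{\sqrt3}{2}\sin^2\varphi,\ \tfrac32\cos^2\varphi-\tfrac12,\
\sqrt3\sin\varphi\cos\varphi\Big).
\]
The components of $r^2L[U^*]$ are harmonic quadratic polynomials, and
\begin{equation}\label{hedge}
|U^*|=t(U^*)=1,\qquad |\p_\varphi U^*|^2=3,\qquad V(U^*)=3\sin^2\varphi,\qquad
E_\mu[U^*]=E[U^*]=24\pi .
\end{equation}
We write $N:=(0,1,0)$.

\subsect{I.2. SOME DEFINITIONS}
The following notions come from Definitions 1.1--1.4 of [18].

\begin{definition}
A field $u=u(\rho,z)$ is $\mathscr R$-axially symmetric if $u_1,u_2$ are even in
$z$ and $u_3$ is odd in $z$. The space $\Fs$ consists of all such fields with
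values in $\mathbb S^2$, with $E[u]<\infty$, and with $u=U^*$ on $\p B_1$.
\end{definition}

The order parameter represented by $u$ has the eigenvalues
\begin{equation}\label{eig}
\lambda_1=-\frac{t(u)}{2\sqrt3},\qquad
\lambda_2=\frac{t(u)}{4\sqrt3}-\frac D4,\qquad
\lambda_3=\frac{t(u)}{4\sqrt3}+\frac D4,\qquad
D:=\sqrt{(u_1-\sqrt3u_2)^2+4u_3^2}.
\end{equation}

\begin{definition}
A point of $\overline{B_1}$ is regular for $u$ if $\nabla u$ is essentially
bounded near it, and singular otherwise. The field $u$ is uniaxial where two of
the eigenvalues agree and are non-zero, and biaxial where all three differ.

A biaxial torus is an open solid torus in which $u$ is uniaxial along one simple
loop and biaxial elsewhere. A split-core segment is a segment with two singular
end-points such that, at all other points near the segment, $u$ is uniaxial on
the line through it and biaxial off that line.
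\end{definition}

By a \emph{minimizer} we always mean a minimizer of $E_\mu$ in $\Fs$. One exists
for each $\mu\ge0$ by the direct method. Maps in $\Fs$ are extended by $U^*$
outside $B_1$.

\subsect{I.3. MAIN RESULTS AND STRUCTURE OF THE ARTICLE}
Theorem 1.5 of [18] makes two assertions, the first with no restriction on $\mu$.
\begin{itemize}
\item[(A)] There are two distinct minimizers, one with a biaxial torus and one
with a split-core segment on $l_3$.
\item[(B)] Minimizers converge to the hedgehog as $\mu\to\infty$.
\end{itemize}
For small $\mu$, our first result proves the torus part of (A) and disproves the
split-core part.

\begin{theorem}\label{main}
Let $0\le\mu\le10^{-4}$. Every minimizer is regular at all points of
$\overline{B_1}$ and has a biaxial torus. In particular no minimizer has a
split-core segment, and (A) is false for these $\mu$.
\end{theorem}

Assertion (B) holds in full.

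\begin{theorem}\label{conv}
For each $\mu$ let $u_\mu$ be any minimizer. Then $L[u_\mu]\to L[U^*]$ strongly
in $H^1(B_1)$ as $\mu\to\infty$.
\end{theorem}

We do not determine the type of the minimizers for $\mu>10^{-4}$, nor whether
minimizers are unique, nor whether there are split-core solutions of higher
energy.

We indicate where the proof of (A) appears to break down; nothing below depends
on this remark. In [18] the energy is minimized under an obstacle condition on
$u_2$ along $\{z=0\}$. The last paragraph of the proof of Proposition 2.1 there
takes the equation for $u_1$ to hold across this plane, and deduces the equation
for $u_2$. However, $u_1^2+u_2^2=1$ on the plane. Where the obstacle is touched it
therefore constrains $u_1$ as well, and minimality gives only a variational
inequality.

In Sect.II we show that a minimizer is regular wherever it stays well inside a
hemisphere, and that this always happens off the axis. Sect.III contains the two
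energy bounds. The minimum energy is less than $15.6\pi$, while a region where
$u_2<1/500$ cannot connect the boundary to the axis for less than $15.62\pi$. In
Sect.IV a folding argument shows that $\{u_2<1/500\}$ is connected for a
minimizer, and Theorem \ref{main} follows. Theorem \ref{conv} is proved in Sect.V.

\sect{REGULARITY AWAY FROM THE AXIS}
Here $\mu\ge0$ is arbitrary. Our aim is

\begin{prop}\label{off}
A minimizer $u$ is $C^1$ on $\overline{B_1}\setminus l_3$ and real analytic in
$B_1\setminus l_3$. Off the axis it satisfies $u_1>0$, and $u_3>0$ where $z>0$.
\end{prop}

Let $u$ be a minimizer and $w=L[u]$. Let $\eta$ be a bounded
$\mathscr R$-axially symmetric field with $E[\eta]<\infty$ and zero boundary
values. The variations $(u+\epsilon\eta)/|u+\epsilon\eta|$ show that
\begin{equation}\label{EL}
-\Delta w=|\nabla w|^2w+\frac{3\mu}{\sqrt2}\,L\big[\nabla P(u)-3P(u)u\big]
\end{equation}
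holds when tested with $L[\eta]$. The fields of this form are exactly those that
are equivariant under the compact group generated by the rotations about $l_3$
and the reflections in $\{x_2=0\}$ and $\{z=0\}$, acting orthogonally on
$\mathbb R^5$. Averaging a test field over this group changes neither side of the
weak form of \eqref{EL}. Hence \eqref{EL} holds for all test fields in
$H_0^1\cap L^\infty$.

We need a version of the classical regularity theorem for maps into a hemisphere
(compare [12]).

\begin{lemma}\label{hemi}
Let $x_0\in\overline{B_1}$. Suppose that $w\cdot e\ge\delta>0$ a.e. near $x_0$ for
some unit vector $e\in\mathbb R^5$. Then $w$ is $C^{1,\gamma}$ near $x_0$ in
$\overline{B_1}$ for some $\gamma>0$.
\end{lemma}

\begin{proof}[\bf Proof]
We use the following linear theory ([10], Theorems 8.24 and 8.29 and Corollary
8.36). Let $O$ be an open ball and let $A$ lie between two positive constants.
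Let $\xi\in H^1(O\cap B_1)$ satisfy $\operatorname{div}(A\nabla\xi)\in L^\infty$
and have smooth values on $O\cap\p B_1$. Then $\xi$ is locally H\"older continuous
in $O\cap\overline{B_1}$. If $A$ is locally H\"older continuous there, then $\xi$
is locally $C^{1,\gamma}$.

Put $a=w\cdot e$ and $\xi=w/a$. Then
$\operatorname{div}(a^2\nabla\xi)=a\Delta w-w\Delta a$. This is bounded, because
the terms of \eqref{EL} containing $|\nabla w|^2$ cancel. So $\xi$ is H\"older
continuous, and so is $a=1/|\xi|$. Therefore $\xi$ and $w=\xi/|\xi|$ are
$C^{1,\gamma}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{off}]
Assume first that $u_1,u_3\ge0$ in $B_1^+$. There we have $\p_jP(u)\ge-2u_j$ for
$j=1,3$. Since $3P(u)\le1$, it follows that
\[
\frac{3\mu}{\sqrt2}\big(\p_jP(u)-3P(u)u_j\big)\ge-7\mu u_j
\quad\text{in }B_1^+,\qquad j=1,3 .
\]
The field $b:=r^2\exp\big(\mu(r^2-1)/2\big)U^*$ equals $u$ on $\p B_1$ and
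satisfies $-\Delta L[b]=-(7\mu+\mu^2r^2)L[b]$. Define
$\eta=\big((b_1-u_1)_+,0,(b_3-u_3)_+\big)$ in $B_1^+$ and extend it
symmetrically. Testing both equations with $L[\eta]$ and subtracting gives
$E[\eta]+7\mu\int_{B_1}|\eta|^2\le0$. Thus
\begin{equation}\label{barrier}
u_1\ge b_1,\qquad u_3\ge b_3\qquad\text{in }B_1^+.
\end{equation}
At a point off the axis with azimuth $\theta_0$, Lemma \ref{hemi} now applies
with $e=(\cos2\theta_0,\sin2\theta_0,0,0,0)$. Off the axis, \eqref{EL} is an
elliptic system for $u$ with analytic coefficients and nonlinearity. Its
$C^{1,\gamma}$ solutions are smooth in the interior by Schauder estimates, and
smooth solutions of such systems are analytic ([14], Sect.6.7).

For a general minimizer, $(|u_1|,u_2,\operatorname{sgn}(z)|u_3|)$ lies in $\Fs$.
It has the same energy $E$ and no smaller $P$, so it is also a minimizer (this
replacement is used in [18]). Hence \eqref{barrier} holds for $|u_1|$ and
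$|u_3|$. For $j=1,3$ the sign $u_j/|u_j|$ is then locally $H^1$ on the connected
set $\overline{B_1}\cap\{\rho>0,\ z>0\}$, so it is constant. By the boundary
condition it equals $1$.
\end{proof}

\sect{TWO ENERGY BOUNDS}
From now on
\[
c:=\tfrac1{500},\qquad \Pi:=\{(\rho,z):\rho>0,\ z\ge0\}.
\]
For an $\mathscr R$-axially symmetric field $v$, not necessarily of unit length,
we write
\begin{equation}\label{norm}
\En[v]:=\frac{E[v]}{4\pi}
=\int_{\Pi\cap\{r<1\}}\Big(\rho|\nabla v|^2+\frac{V(v)}{\rho}\Big)\,d\rho\,dz .
\end{equation}
Given $z_0\ge0$, let $\Gamma_s$ be the part in $\Pi$ of the circle with center
$(0,z_0)$ and radius $s$. This arc starts at $(0,z_0+s)$ and ends either on the
axis or on $\{z=0\}$. We prove the following two statements.

\begin{prop}\label{upper}
There is a map $v\in\Fs$ with $\En[v]\le\frac{19}5+\frac{\sqrt3}{18}<3.897$.
\end{prop}

\begin{prop}\label{lower}
Let $u\in\Fs$ be continuous on $\Pi$. Suppose that for some $z_0\ge0$ and every
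$s>0$ we have $u_2\ge c$ near the starting point of $\Gamma_s$, and $u_2\le c$
somewhere on $\Gamma_s$. Then $\En[u]\ge3.905$.
\end{prop}

\subsect{III.1. UPPER BOUND}
\begin{proof}[\bf Proof of Proposition \ref{upper}]
Let $q(r)=3r^4/(1+3r^4)$ and $\alpha=2\arcsin\sqrt q$. Then
\[
q(1)=\tfrac34,\qquad\alpha(1)=\tfrac{2\pi}3,\qquad rq'=4q(1-q),\qquad
(r\alpha')^2=16q(1-q).
\]
The field
\[
v:=\Big(\sin\alpha\sin^2\varphi,\ \ \cos^2\varphi+\cos\alpha\sin^2\varphi,\ \
\sin\tfrac\alpha2\sin2\varphi\Big)
\]
has unit length, is $\mathscr R$-axially symmetric, and equals $U^*$ at $r=1$.
Direct calculation gives
\[
|\p_\varphi v|^2=4q,\qquad
\frac{V(v)}{\sin^2\varphi}=16q(1-q)\sin^2\varphi+4q\cos^2\varphi,\qquad
|\p_\alpha v|^2=\sin^4\varphi+(1-q)\sin^2\varphi\cos^2\varphi .
\]
The spherical means of $\sin^2\varphi$ and $\sin^4\varphi$ are $2/3$ and $8/15$.
Hence
\begin{align*}
\En[v]&=\int_0^1\Big(16q-\frac{32}3q^2+\frac{32}{15}q(1-q)(5-q)\Big)dr
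=\int_0^1\frac{400q-352q^2+32q^3}{15}\,dr\\
&=\int_0^1\Big(\frac{d}{dr}\,\frac{r(79q-4q^2)}{15}+\frac q3\Big)dr
=\frac{19}5+\frac13\int_0^1q\,dr .
\end{align*}
Since $1+3r^4\ge2\sqrt3\,r^2$, we have $q\le\frac{\sqrt3}2r^2$. So the last term
is at most $\sqrt3/18$.
\end{proof}

\subsect{III.2. ENERGY ON AN ARC}
Let $\tau$ be the unit tangent of $\Gamma_s$ and $\ell$ its arc length. We use the
two seminorms
\[
X_s[v]:=\Big(\int_{\Gamma_s}\rho\,|\p_\tau v|^2\,d\ell\Big)^{1/2},\qquad
Y_s[v]:=\Big(\int_{\Gamma_s}\frac{V(v)}\rho\,d\ell\Big)^{1/2}.
\]
For $u\in\Fs$, call $s$ \emph{good} if $u$ is locally absolutely continuous on
$\Gamma_s$ and $X_s[u]$, $Y_s[u]$ are finite. Almost every $s>0$ is good. Define
\[
f_\pm(v):=\sqrt{(1\pm2v_2)^2+3v_3^2},\qquad v\in\mathbb S^2 .
\]
These functions come from the classical separation of variables in C. Neumann's
problem of motion on a sphere in a quadratic potential. A related energy gap for
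equivariant maps of a disk is proved in [9].

\begin{lemma}\label{arc}
Let $u\in\Fs$ and let $s$ be good.
\begin{enumerate}
\item[(1).] We have $|\p_\tau f_\pm(u)|\le\sqrt{V(u)}\,|\p_\tau u|$ a.e. on
$\Gamma_s$, and the integral of the right-hand side is at most $X_s[u]Y_s[u]$.
\item[(2).] At an end-point of $\Gamma_s$ on the axis, $u$ tends to $N$ or to
$-N$.
\item[(3).] Under the assumptions of Proposition \ref{lower},
$X_s[u]Y_s[u]\ge2-4c$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
(1). Put $x=1+2v_2$ and $F=f_+^2=x^2+3v_3^2$. On $\mathbb S^2$ we have
$V=3+2x-F$. The Euclidean gradient of $F/2$ is $(0,2x,3v_3)$. Its squared length
is $x^2+3F$, and its normal component is $F-x$. So its tangential part has
squared length
\[
x^2+3F-(F-x)^2=FV .
\]
Thus $|\nabla_{\mathbb S^2}f_+|^2=V$ wherever $f_+\ne0$. On the set where
$f_+(u)=0$, its derivative vanishes a.e. Changing the sign of $v_2$ gives the
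same for $f_-$. The integral bound is the Cauchy-Schwarz inequality.

(2). By (1), $8u_2=f_+(u)^2-f_-(u)^2$ has a limit at the end-point. Since
$V(u)\ge1-u_2^2$ and $1/\rho$ is not integrable there, the limit of $u_2$ is
$\pm1$.

(3). By (2), $u$ starts from $N$, where $f_+=3$. At the other end $u_3=0$, so
$\min(f_+,f_-)=\big|1-2|u_2|\big|\le1$ there. At some point of the arc $u_2=c$,
and at this point $|f_+-f_-|\le4c$. Apply (1) to $f_+$ before this point. After
it, apply (1) to whichever of $f_\pm$ is at most $1$ at the end. This gives
$X_s[u]Y_s[u]\ge3-1-4c$.
\end{proof}

\subsect{III.3. LOWER BOUND}
The constraint $|u|=1$ alone accounts for an energy of $3.5$, with a quadratic
remainder. We estimate the remainder on spheres about $(0,z_0)$, in the manner of
Brezis, Coron and Lieb [4]. The number $k$ below is a weighted mean of the map; a
weighted mean is also the starting point of [7].

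\begin{proof}[\bf Proof of Proposition \ref{lower}]
There are three steps.

\medskip\noindent\textbf{Step 1. A quadratic inequality.}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(B_1,dx/4\pi)$. Put
\[
w=L[u],\qquad h=r^2L[U^*],\qquad \zeta=(1-r^2)h,\qquad
\chi(r)=\frac{\sin\pi r}{\pi r}.
\]
Then $\Delta h=0$, $-\Delta\zeta=14h$, $-\Delta\chi=\pi^2\chi$, and
\[
\|h\|^2=\tfrac17,\qquad\|\nabla h\|^2=2,\qquad\|\nabla\zeta\|^2=\tfrac49,\qquad
\|\chi\|^2=\tfrac1{2\pi^2},\qquad\|\nabla\chi\|^2=\tfrac12 .
\]
All components of $h$, and all components of $w$ but the third, have zero mean on
spheres about the origin. So for some $k\in\mathbb R$,
\[
w=h+k\chi L[N]+g,
\]
where $g\in H^1_0$ and every component of $g$ is orthogonal to $\chi$.

The three lowest Dirichlet eigenvalues of $B_1$ are $\pi^2$, $(4.493\ldots)^2$
and $(5.763\ldots)^2>33$ ([1], Table 10.6). The first eigenspace is spanned by
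$\chi$, and the second consists of odd functions. By the symmetry of $u$, the
field $g$ is even under $x\mapsto-x$. Hence $\|g\|^2\le\|\nabla g\|^2/33$.
Expanding $\|\nabla w\|^2$ and $\|w\|^2=1/3$, we get
\[
\En[u]=2+\frac{k^2}2+\|\nabla g\|^2,\qquad
\frac4{21}=\frac{k^2}{2\pi^2}+\frac17\langle\nabla\zeta,\nabla g\rangle+\|g\|^2 .
\]
Multiply the second identity by $28/3$ and subtract it from the first. As
$28/99<2/7$,
\begin{align*}
\En[u]&\ge\frac{34}9+\Big(\frac12-\frac{14}{3\pi^2}\Big)k^2
+\frac57\|\nabla g\|^2-\frac43\langle\nabla\zeta,\nabla g\rangle\\
&=\frac{1418}{405}+\Big(\frac12-\frac{14}{3\pi^2}\Big)k^2
+\frac57\Big\|\nabla\Big(g-\frac{14}{15}\zeta\Big)\Big\|^2 .
\end{align*}
Now $g-\frac{14}{15}\zeta=L[u-\Phi]$, where
\[
\Phi:=\psi(r)\,U^*+k\chi(r)N,\qquad \psi(r):=\frac{29r^2-14r^4}{15}.
\]
Consequently
\begin{equation}\label{quad}
\En[u]\ge3.5+0.027k^2+\tfrac57\,\En[u-\Phi].
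\end{equation}

\medskip\noindent\textbf{Step 2. Derivatives of $\Phi$.}
Set $\psi=1$ and $\chi=0$ for $r>1$. Then $\Phi$ is Lipschitz, and $\Phi=u$
outside $B_1$. We have
\[
\max\frac{\sqrt3\,\psi}r=\frac{58}{45}\sqrt{\frac{29}{14}}<1.86,\qquad
\max|\psi'|=\frac{116}{45}\sqrt{\frac{29}{84}}<1.52,\qquad
\max|\chi'|=\frac\pi2\sin y_0<1.38 .
\]
Here $y_0=2.08\ldots$ is the only root of $(y^2-2)\sin y+2y\cos y$ in $(0,\pi)$,
so that $\chi''(y_0/\pi)=0$. By \eqref{hedge},
$\sqrt{V(\Phi)}/\rho=\sqrt3\,\psi/r\le1.86$.

Let $y\in[0,1]$ be the modulus of the radial component of $\tau$, and put
$K:=\max(|k|,0.6)$. Since $U^*$ and $\p_\varphi U^*$ are orthogonal,
\begin{align*}
|\p_\tau\Phi|&\le\sqrt{1.52^2y^2+1.86^2(1-y^2)}+1.38|k|y\\
&\le1.52+0.76(1-y)+1.38|k|y\ \le\ 1.52+1.38K .
\end{align*}
The middle inequality uses $\sqrt{A^2+B}\le A+B/(2A)$ with $A=1.52$, and
$1-y^2\le2(1-y)$. Because $\int_{\Gamma_s}\rho\,d\ell\le2s^2$, we conclude that
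\begin{equation}\label{Phi}
X_s[\Phi]+Y_s[\Phi]\le\sqrt2\,ms,\qquad m:=3.38+1.38K .
\end{equation}

\medskip\noindent\textbf{Step 3. Completion of proof.}
Put $d:=2\sqrt{1-2c}$. For good $s$, Lemma \ref{arc}(3) gives
\[
X_s[u]+Y_s[u]\ge2\sqrt{X_s[u]Y_s[u]}\ge\sqrt2\,d .
\]
By \eqref{Phi} and the triangle inequality,
\[
X_s[u-\Phi]^2+Y_s[u-\Phi]^2\ge\tfrac12\big(X_s[u-\Phi]+Y_s[u-\Phi]\big)^2
\ge(d-ms)_+^2 .
\]
The field $u-\Phi$ vanishes outside $B_1$. Writing \eqref{norm} in polar
coordinates about $(0,z_0)$, we therefore obtain
\[
\frac57\,\En[u-\Phi]\ge\frac57\int_0^\infty(d-ms)_+^2\,ds
=\frac{40\,(0.996)^{3/2}}{21\,m}\ge\frac{1.89}m\ge0.7-0.065m\ge0.48-0.09K .
\]
The next-to-last inequality holds because $1.89\cdot0.065>0.35^2$. Finally,
$0.027k^2-0.09K\ge-0.075$. This is clear if $K=0.6$, and follows by completing the
square if $K=|k|$. So \eqref{quad} yields
\[
\En[u]\ge3.5+0.48-0.075=3.905 .\qedhere
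\]
\end{proof}

\sect{REGULARITY ON THE AXIS AND BIAXIAL TORUS STRUCTURE}
In this section $0\le\mu\le10^{-4}$ and $u$ is a minimizer. By Proposition
\ref{off}, $u$ is locally Lipschitz on $\Pi$. To apply Proposition \ref{lower} we
need

\begin{lemma}\label{conn}
The set $G:=\{(\rho,z)\in\Pi:u_2<c\}$ is connected and unbounded.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[\bf Proof of Theorem \ref{main}]
\textbf{Step 1. Regularity.}
Proposition \ref{upper} and $0\le W\le2$ give
\begin{equation}\label{small}
\En[u]\le\frac{E_\mu[u]}{4\pi}\le3.897+\frac{2\sqrt2}3\mu<3.9 .
\end{equation}
Suppose that $\overline G$ meets the axis. It cannot do so above $z=1$, so there
is a highest point $(0,z_0)$ of $\overline G$ on the axis. By Lemma \ref{conn},
the distance to this point takes every positive value on $G$. Hence every arc
$\Gamma_s$ meets $G$. The starting point $(0,z_0+s)$ is not in $\overline G$, so
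$u_2\ge c$ near it. Proposition \ref{lower} now gives $\En[u]\ge3.905$, which
contradicts \eqref{small}.

Thus $u_2\ge c$ near every point of the axis. By Lemma \ref{hemi} with $e=L[N]$,
together with Proposition \ref{off}, the map $w=L[u]$ is $C^1$ on
$\overline{B_1}$. Moreover
\[
u=\big(|(w_1,w_2)|,\ w_3,\ \operatorname{sgn}(z)\,|(w_4,w_5)|\big),
\]
and $w_4=w_5=0$ on $\{z=0\}$. So $u$ is Lipschitz on $\overline{B_1}$. It has no
singular point, and therefore no split-core segment.

\medskip\noindent\textbf{Step 2. The torus.}
We locate the ring as in Sect.V.1 of [18]. On the axis, continuity and symmetry
force $u=\pm N$. Since $u=N$ at the poles, $u=N$ at the origin. Along $\{z=0\}$,
the function $u_2$ thus runs from $1$ at $\rho=0$ to $-1/2$ at $\rho=1$, and it
is analytic in between. So $u_2-1/2$ has an isolated zero $\rho_0\in(0,1)$ on
this segment.

As $u_1>0$ and $u_3=0$ there, $u(\rho_0,0)=(\sqrt3/2,1/2,0)$. By \eqref{eig},
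$\lambda_1<0<\lambda_2=\lambda_3$ at this point. In a small disk about it we still
have $\lambda_1<\lambda_2$. We also have $D>0$ in the punctured disk. Indeed,
$u_3\ne0$ for $z\ne0$ by Proposition \ref{off}, while for $z=0$ the equality
$D=0$ would force $u_2=1/2$. Rotating the disk about $l_3$ gives a biaxial torus.
\end{proof}

It remains to prove Lemma \ref{conn}. We fold the target into a cap. Comparisons
of this kind are familiar for axially symmetric maps; see [2], [5] and [11].

\begin{proof}[\bf Proof of Lemma \ref{conn}]
\textbf{Step 1. The fold.}
Let $p=N/c$. For $v\in\mathbb S^2$ define
\[
R(v):=p+\sigma\,(v-p),\qquad
\sigma:=\frac{|p|^2-1}{|v-p|^2}=\frac{1-c^2}{1+c^2-2cv_2}.
\]
This is the inversion in a sphere orthogonal to $\mathbb S^2$. So it maps
$\mathbb S^2$ to itself, conformally with factor $\sigma$. It fixes the circle
$\{v_2=c\}$ pointwise and commutes with $v_3\mapsto-v_3$. Moreover
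$V(R(v))=\sigma^2V(v)$, and $0.99<\sigma<1$ when $v_2<c$. We claim that
\begin{equation}\label{gain}
\sqrt2\,\mu\,\big(W(R(v))-W(v)\big)<(1-\sigma^2)V(v)
\qquad\text{if }v_1>0\text{ and }v_2<c .
\end{equation}
To see this, use \eqref{W} with $t_0=t(v)\ge-1$ and $t_1=t(R(v))$. Since $t$ is
linear,
\[
0<t_1-t_0=(1-\sigma)(500-t_0)\le501(1-\sigma).
\]

If $v_1\le1/4$, then $t_0<0.44$ and $t_1<1.44$. The function $\omega$ decreases on
$[-1,1]$ and increases on $[1,2]$, and $\omega(1.44)<0.34<\omega(0.44)$. Hence
$\omega(t_1)\le\omega(t_0)$, and \eqref{gain} holds.

If $v_1>1/4$, then $V(v)>1/4$, so the right-hand side of \eqref{gain} exceeds
$0.49(1-\sigma)$. As $\omega'\le9/2$ on $[-2,2]$, the left-hand side is at most
$\sqrt2\cdot10^{-4}\cdot\frac92\cdot501(1-\sigma)<0.32(1-\sigma)$. This proves
the claim.

\medskip\noindent\textbf{Step 2. Comparison map.}
Since $u=U^*$ for $r\ge1$, the set $G\cap\{r\ge1\}$ is connected and unbounded.
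Suppose that $G$ has a component $G'$ other than the one containing this set.
Then $G'$ is open in $\Pi$ and lies in $\{r<1\}$, and $u_2=c$ on its boundary
relative to $\Pi$.

Let $\hat u=R(u)$ on $G'$ and on its mirror image in $\{z=0\}$, and let
$\hat u=u$ elsewhere. Then $\hat u$ is locally Lipschitz off the axis and has the
symmetry and boundary values of $u$. Also $|\nabla\hat u|\le|\nabla u|$ and
$V(\hat u)\le V(u)$ a.e., so $\hat u\in\Fs$. On $G'$ we have $u_1>0$ and $\rho<1$.
Thus \eqref{gain} gives
\[
\frac{V(\hat u)}{\rho^2}+\sqrt2\,\mu W(\hat u)
<\frac{V(u)}{\rho^2}+\sqrt2\,\mu W(u)\qquad\text{on }G'.
\]
Hence $E_\mu[\hat u]<E_\mu[u]$, which is impossible.
\end{proof}

\sect{CONVERGENCE RESULT}
The proof uses only the inequality $u_1\ge0$ and parts (1) and (2) of Lemma
\ref{arc}.

\begin{proof}[\bf Proof of Theorem \ref{conv}]
\textbf{Step 1. The weak limit.}
By \eqref{hedge}, $E_\mu[u_\mu]\le24\pi$. So every sequence $\mu\to\infty$ has a
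subsequence along which $L[u_\mu]\to L[u]$ weakly in $H^1$ and a.e. The limit
satisfies $u\in\Fs$, $\En[u]\le6$ and $W(u)=0$. Proposition \ref{off} gives
$u_1\ge0$. Hence $t(u)=1$ a.e., by \eqref{W}.

\medskip\noindent\textbf{Step 2. Its trace on the equatorial plane.}
Let $g\in H^{1/2}_{\rm loc}(0,\infty)$ be the trace of the extended map $u$ on
$\{z=0\}$. It satisfies $|g|=t(g)=1$ and $g_3=0$. So it takes only the two values
$N$ and $M:=(\sqrt3/2,-1/2,0)$.

It is well known that such a function is constant (see [3]); here is the reason.
For a compact interval $I\subset(0,\infty)$, the quantity
$J(\delta):=\int_I|g(\rho+\delta)-g(\rho)|^2d\rho$ satisfies
$\int_0^1J(\delta)\,\delta^{-2}d\delta<\infty$. So $J(\delta)/\delta\to0$ along
some sequence $\delta\to0$. Since $|g(\rho+\delta)-g(\rho)|$ is either $0$ or
$\sqrt3$, the corresponding difference quotients tend to zero in $L^1(I)$. Thus
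$g'=0$. As $g=M$ for $\rho>1$, we get $g\equiv M$.

\medskip\noindent\textbf{Step 3. Completion of proof.}
Take $z_0=0$, so that the arcs $\Gamma_s$ are quarter circles about the origin.
For a.e. $s\in(0,1)$, the map $u$ starts on $\Gamma_s$ from $N$, by Lemma
\ref{arc}(2) and $t(-N)\ne1$. By Step 2 it ends at $M$. Since $f_+(N)=3$ and
$f_+(M)=0$, Lemma \ref{arc}(1) gives $X_s[u]Y_s[u]\ge3$. Therefore
\[
6\ge\En[u]=\int_0^1\big(X_s[u]^2+Y_s[u]^2\big)\,ds
+\frac1{4\pi}\int_{B_1}|\p_ru|^2\ge6+\frac1{4\pi}\int_{B_1}|\p_ru|^2 .
\]
So $\p_ru=0$, and the boundary condition gives $u=U^*$. Finally
$E[u_\mu]\le24\pi=E[U^*]$, so the weak convergence is strong. The limit does not
depend on the subsequence, and the theorem follows.
\end{proof}

\bigskip\noindent\textbf{REFERENCES}
\begin{description}
\item{[1].} Abramowitz, M. and Stegun, I. A.: \textit{Handbook of Mathematical
Functions,} National Bureau of Standards (1964);
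\item{[2].} Alama, S., Bronsard, L. and Lamy, X.: \textit{Minimizers of the
Landau-de Gennes energy around a spherical colloid particle,} Arch. Ration. Mech.
Anal. \textbf{222}, 427-450 (2016);
\item{[3].} Bourgain, J., Brezis, H. and Mironescu, P.: \textit{Lifting in
Sobolev spaces,} J. Anal. Math. \textbf{80}, 37-86 (2000);
\item{[4].} Brezis, H., Coron, J.-M. and Lieb, E. H.: \textit{Harmonic maps with
defects,} Commun. Math. Phys. \textbf{107}, 649-705 (1986);
\item{[5].} Dai, Z., Wang, H. and Wang, W.: \textit{Finiteness of singularities
for higher-weight axially symmetric minimizers of the relaxed Dirichlet energy,}
arXiv:2611.07414 (2026);
\item{[6].} De Gennes, P. G. and Prost, J.: \textit{The Physics of Liquid
Crystals,} 2nd ed., Oxford University Press (1995);
\item{[7].} Di Fratta, G., Slastikov, V. V. and Zarnescu, A. D.: \textit{Axial
symmetry of Dirichlet-minimizing Q-tensors in a ball,} arXiv:2612.14778 (2026);
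\item{[8].} Dipasquale, F., Millot, V. and Pisante, A.: \textit{Torus-like
solutions for the Landau-de Gennes model. Part II: Topology of
$\mathbb S^1$-equivariant minimizers,} arXiv:2008.13676;
\item{[9].} Dipasquale, F., Millot, V. and Pisante, A.: \textit{Torus-like
solutions for the Landau-de Gennes model. Part III: torus vs split minimizers,}
arXiv:2109.15178;
\item{[10].} Gilbarg, D. and Trudinger, N. S.: \textit{Elliptic Partial
Differential Equations of Second Order,} Springer (2001);
\item{[11].} Hardt, R., Lin, F.-H. and Poon, C.-C.: \textit{Axially symmetric
harmonic maps minimizing a relaxed energy,} Comm. Pure Appl. Math. \textbf{45},
417-459 (1992);
\item{[12].} Hildebrandt, S., Kaul, H. and Widman, K.-O.: \textit{An existence
theorem for harmonic mappings of Riemannian manifolds,} Acta Math. \textbf{138},
1-16 (1977);
\item{[13].} Mkaddem, S. and Gartland, E. C.: \textit{Fine structure of defects
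in radial nematic droplets,} Phys. Rev. E \textbf{62}, 6694-6705 (2000);
\item{[14].} Morrey, C. B.: \textit{Multiple Integrals in the Calculus of
Variations,} Springer (1966);
\item{[15].} Penzenstadler, E. and Trebin, H.-R.: \textit{Fine structure of point
defects and soliton decay in nematic liquid crystals,} J. Phys. France
\textbf{50}, 1027-1040 (1989);
\item{[16].} Schopohl, N. and Sluckin, T. J.: \textit{Hedgehog structure in
nematic and magnetic systems,} J. Phys. France \textbf{49}, 1097-1101 (1988);
\item{[17].} Tai, H.-M. and Yu, Y.: \textit{Pattern formation in Landau-de Gennes
theory,} arXiv:2107.01440;
\item{[18].} Yu, Y.: \textit{Disclinations in limiting Landau-de Gennes theory,}
arXiv:1905.01638 (2019). Statement numbers refer to the arXiv text.
\end{description}
\end{document}
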